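\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Unimodality for QCA from orbifolds]{Unimodality for quantum cluster algebras from orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

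\begin{abstract}
Consider a quantum cluster algebra from a marked orbifold, where punctures and orbifold points of both weights are allowed. We show that, up to rescaling the quantum parameter $v$, every Laurent coefficient of a quantum cluster monomial or quantum theta function is a sum of products of quantum integers in $v$, $v^2$ and $v^4$. All such products occur, so the description is optimal. It implies that the coefficients are positive and unimodal along arithmetic progressions. For cluster monomials, we prove this unimodality in every quantum cluster algebra of finite mutation type.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The cluster variables of Fomin--Zelevinsky \cite{FZ} are Laurent polynomials in any cluster, and their coefficients are non-negative \cite{LS,GHKK}. In the quantum cluster algebras of Berenstein--Zelevinsky \cite{BZ}, the coefficients lie in $\Z[v^{\pm1}]$. The positivity conjecture predicts that they lie in $\N[v^{\pm1}]$.

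For skew-symmetric exchange matrices, more than positivity is known. After work of Efimov \cite{E} and Kimura--Qin \cite{KQ}, Davison \cite{D} proved that each coefficient is a sum of quantum integers. This is the \emph{Lefschetz property}, and it implies unimodality. Davison--Mandel \cite{DMa} extended positivity to quantum theta functions. They conjectured the Lefschetz property for these and proved it in the acyclic case.

In the skew-symmetrizable case, Rupel conjectured positivity and unimodality for acyclic valued quivers \cite{R1}, and proved positivity in rank two \cite{R2}. Huang \cite{H1,H2} proved positivity for orbifolds without orbifold points of weight $2$, using explicit expansion formulas. Tang proved it in rank three \cite{T1}, and for rank-two quantum greedy elements when one symmetrizer divides the other \cite{T2}. These results concern only the signs of the coefficients. Their shape is more delicate than in the skew-symmetric case: quantum integers in different powers of $v$ appear together, so unimodality can hold only along arithmetic progressions.

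This paper determines the shape of the coefficients for all orbifolds. Rescale $v$ so that the symmetrizers lie in $\{1,2,4\}$. We prove that every Laurent coefficient of every quantum cluster monomial, and of every quantum theta function, is a sum of products of quantum integers in $v$, $v^2$ and $v^4$. Every such product occurs, so no smaller additive monoid contains all the coefficients. This strengthens Huang's positivity theorem \cite[Theorem 6.15]{H2}. The method applies to a wider class of exchange matrices, and gives unimodality in all finite mutation types. It does not settle the positivity conjecture for arbitrary symmetrizers, see Remark \ref{rem:limits}.

We use scattering diagrams, as in \cite{GHKK,DMa}, in the attractor form of Kontsevich--Soibelman \cite{KS}. From Tang's rank-two argument \cite{T2} we take the idea of splitting a quantum dilogarithm, deducing Schur positivity from the theorem of Davison--Meinhardt \cite{DMe}, and dividing by a quantum integer. The link between such quotients and rational Cherednik algebras was observed by Ito--Okada \cite{IO}, see also \cite{St}. What we add is a semiring of characters which is stable under both Schur functors and this division, and hence under scattering in any rank. We also give a quantum form of the local unfoldings of \cite{FST1}, valid for all cluster monomials.

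Section \ref{sec:pre} contains preliminaries, and Section \ref{sec:wall} defines wall functions and theta functions. The main results are Theorems \ref{thm:theta}, \ref{thm:mono}, \ref{thm:orb} and Corollary \ref{cor:finite}, stated in Section \ref{sec:main}. Section \ref{sec:div} proves the division lemma, and Section \ref{sec:adm} applies it to wall functions. Section \ref{sec:mut} treats mutation and unfolding. The proofs are completed in Section \ref{sec:proof}.

\section{Preliminaries and notation}\label{sec:pre}

\subsection{Quantum integers}
For integers $n\ge0$ and $s\geq 1$, denote
\[
[n]_s=\frac{v^{ns}-v^{-ns}}{v^s-v^{-s}},\qquad \{s\}=v^{-s}-v^s .
\]
Thus $\{ns\}=[n]_s\{s\}$ and $1/\{s\}=v^s+v^{3s}+\cdots$ in $\Q((v))$. We also write $[a]_+=\max(a,0)$. An element $P\in\N[v^{\pm1}]$ is a finite multiset of powers of $v$, and $s_\lambda[P]$ denotes the Schur polynomial evaluated at this multiset.

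\begin{definition}
\begin{enumerate}
\item For a finite set $S$ of positive integers, $\K_S$ is the set of sums of products of the polynomials $[n]_s$ with $n\geq0$ and $s\in S$.
\item A Laurent polynomial $\sum f_jv^j$ is \emph{$M$-unimodal} if $f_j=f_{-j}$ and $f_j\ge f_{j+2M}\geq 0$ for all $j\ge0$.
\end{enumerate}
\end{definition}

The coefficients of an $M$-unimodal polynomial form a unimodal sequence on each residue class modulo $2M$. The elements of $\K_S$ are the characters of finite-dimensional representations of $\prod_{s\in S}SL_2(\C)$, evaluated at $(\operatorname{diag}(v^s,v^{-s}))_s$. Hence each is a sum of products $\prod_{s\in S}[n_s]_s$.

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item If $P\in\K_S$, then $s_\lambda[P]\in\K_S$.
\item Suppose that $S$ is a union of at most two chains under divisibility, and let $M$ be a common multiple of $S$. Then all elements of $\K_S$ are $M$-unimodal.
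\item The additive monoid $\K_{\{1,2,4\}}$ is freely generated by $[k]_4$, $[2]_1[k]_4$, $[2]_2[k]_4$ and $[2]_1[2]_2[k]_4$, for $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply the Schur functor to a representation with character $P$.

(2) Let $s\mid s'$. Sorting exponents modulo $2s'$ writes $[n]_s$ as a sum of terms $v^o[k]_{s'}$ with $|o|\le s'-s$. We move up each chain to $M$ in this way, using the Clebsch--Gordan rule at each step. This writes any element of $\K_S$ as a sum of terms $v^o[k]_M$ with $|o|<2M$. The lowest exponent of such a term is less than $2M$. So if $j\ge0$ and $v^{j+2M}$ occurs in it, then $v^j$ occurs too.

(3) They generate by the Clebsch--Gordan rule and the identities $[2n]_s=[2]_s[n]_{2s}$ and $[2n+1]_s=[n+1]_{2s}+[n]_{2s}$. They are independent since their degrees are distinct.
\end{proof}

If $H$ is a formal sum of monomials $x$, with repetitions, denote
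\[
E^+(H;z)=\prod_x(1-xz)^{-1},\qquad E^-(H;z)=\prod_x(1+xz).
\]
The quantum dilogarithm is $\Psi_s(z)=E^-(1/\{s\};z)$. It satisfies $\Psi_s(v^{-s}z)=(1+z)\Psi_s(v^sz)$.

\subsection{Quantum cluster algebra}
We follow \cite{BZ}. A quantum seed has an $m\times n$ matrix $\widetilde B=(b_{ij})$ with principal part $B$, and a skew-symmetric form $\Lambda$ on $\Z^m$ such that $\Lambda(\widetilde Be_i,a)=d_ia_i$ for $i\le n$ and $a\in\Z^m$. The positive integers $d_1,\dots,d_n$ are the \emph{symmetrizers}. They do not change under mutation. The quantum torus has the basis $X^a$, with $X^aX^b=v^{\Lambda(a,b)}X^{a+b}$. \emph{Laurent coefficients} are the coefficients in this basis, for any seed. The \emph{quantum cluster monomials} are the elements $X^a$ with $a_1,\dots,a_n\ge0$, taken in all seeds.

Write $\Ad\Phi(x)=\Phi x\Phi^{-1}$ and $X^a\circ X^b=X^{a+b}$. If $y=X^b$ and $N=\Lambda(b,a)$, then
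\begin{equation}\label{eq:Ad}
\Ad\Psi_s(y)(X^a)=X^a\circ\frac{\Psi_s(v^Ny)}{\Psi_s(v^{-N}y)} .
\end{equation}
When $s\mid N$, the fraction is a polynomial in $y$ for $N\le0$, and its inverse is a polynomial for $N\ge0$.

Let $(\widetilde B',\Lambda')$ be the mutation at $k$. Let $T$ be the linear map with $Te_k=-e_k+\sum_i[-b_{ik}]_+e_i$ which fixes the other $e_i$. Then $\Lambda'=T^*\Lambda$, and the mutation rules read
\begin{equation}\label{eq:mut}
\begin{gathered}
X'^a=\Ad\Psi_{d_k}(X^{\widetilde Be_k})(X^{Ta}),\\
T\widetilde B'e_k=-\widetilde Be_k,\qquad T\widetilde B'e_i=\widetilde B(e_i+[b_{ki}]_+e_k)\quad(i\neq k).
\end{gathered}
\end{equation}

We call $B$ \emph{connected} if no reordering of the indices makes it a direct sum. For a direct sum, the Laurent coefficients of cluster monomials are products of those of the summands.

\subsection{Orbifolds and finite mutation type}\label{sec:orb}
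We refer to \cite{FST2,H2} for quantum cluster algebras from orbifolds, and use only the following fact. If $B$ is connected, the ordinary arcs have a common symmetrizer, and the symmetrizer of a pending arc is twice or half of it, according to the weight of the orbifold point. Thus all $d_i$ lie in $\{d,2d,4d\}$, where $d=\min d_i$.

By \cite{FST1,FST2}, a connected matrix of finite mutation type and rank at least three is skew-symmetric, or comes from an orbifold, or belongs to one of seven exceptional types. The symmetrizers lie in $\{d,2d\}$ for the types $F_4$, $\widetilde F_4$, $F_4^{(*,+)}$, $F_4^{(*,*)}$, and in $\{d,3d\}$ for the types $\widetilde G_2$, $G_2^{(*,+)}$, $G_2^{(*,*)}$. All matrices of rank at most two have finite mutation type.

\section{Wall functions and theta functions}\label{sec:wall}

\subsection{Wall functions}
A \emph{datum} consists of a finite set $I$, an integral skew-symmetric form $\omega$ on $\Z^I$, and series $\Phi_i\in1+z\Q((v))[[z]]$ for $i\in I$. A \emph{charge} is a non-zero $\gamma\in\N^I$. Its degree $|\gamma|$ is the sum of its coordinates, and we denote $\gamma^*=\omega(\,\cdot\,,\gamma)$. We work with formal series in the symbols $y^\gamma$, where $y^\alpha y^\beta=v^{\omega(\alpha,\beta)}y^{\alpha+\beta}$.

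Let $G$ be a series with constant term $1$, and let $\theta:\Z^I\to\R$ be linear. By induction on the degree, there is a unique factorization
\[
G=G_\theta^-G_\theta^0G_\theta^+
\]
into series with constant term $1$ whose charges satisfy $\theta<0$, $\theta=0$ and $\theta>0$, respectively. By uniqueness, up to any fixed degree and for small $\epsilon>0$, we have
\begin{equation}\label{eq:local}
(G^0_\theta)^0_\eta=G^0_{\theta+\epsilon\eta}.
\end{equation}
We call $\theta$ \emph{$\gamma$-generic} if its kernel is $\Q\gamma\cap\Z^I$. Then $G^0_\theta$ is a \emph{wall function}, and $h_\gamma(\theta)$ denotes the coefficient of $y^\gamma$ in $\log G^0_\theta$. We put $h_\gamma=0$ if $\gamma\notin\N^I$.

We call $\theta$ a \emph{joint} if its kernel has rank two. If $\omega$ vanishes on this kernel, then $h_\gamma$ does not change across the joint, by \eqref{eq:local}. Otherwise, order the rays of charges in the kernel by $\alpha\prec\beta$ if $\omega(\alpha,\beta)>0$. There are unique factorizations over these rays,
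\begin{equation}\label{eq:joint}
G^0_\theta=\prod_{\ell\text{ decreasing}}W^{\rm in}_\ell=\prod_{\ell\text{ increasing}}W_\ell^{\rm out}.
\end{equation}
By \eqref{eq:local}, for $\gamma\in\ell$, the factors $W_\ell^{\rm in}$ and $W_\ell^{\rm out}$ are the wall functions at $\theta+\epsilon\gamma^*$ and $\theta-\epsilon\gamma^*$. The Baker--Campbell--Hausdorff formula gives the following.

\smallskip
\noindent\textbf{(J)} \emph{The jump of $h_\gamma$ at a joint is a linear combination of products $h_{\alpha_1}\cdots h_{\alpha_l}$, evaluated at nearby points. Here $l\ge2$, and the $\alpha_j$ are charges in the kernel with sum $\gamma$. The scalars depend only on $\omega$ and the $\alpha_j$.}
\smallskip

A $\gamma$-generic $\theta$ is \emph{attracting} if $\theta(\alpha)\gamma^*(\alpha)>0$ for all charges $\alpha$ with $|\alpha|\le|\gamma|$ and $\gamma^*(\alpha)\neq0$. The next lemma is standard, see \cite{KS}.

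\begin{lemma}\label{lem:attr}
\begin{enumerate}
\item Let $\theta$ be $\gamma$-generic. Each point $\theta+u\gamma^*$, $u\ge0$, is $\gamma$-generic or is a joint on whose kernel $\omega\ne0$. The generic ones are attracting for $u\gg0$.
\item The function $h_\gamma$ has the same value $h_\gamma^\infty$ at all attracting points.
\item There is a unique $G$ with $\sum_\gamma h^\infty_\gamma y^\gamma=\sum_i\log\Phi_i(y^{e_i})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel of $\theta+u\gamma^*$ meets the kernel of $\gamma^*$ only in multiples of $\gamma$. The last assertion is clear.

(2) Join two attracting points by a general path inside the convex subset of $\gamma^\perp$ given by the defining inequalities. At any joint on this path which can affect $h_\gamma$, the form $\omega$ vanishes on the kernel.

(3) Adding $xy^\gamma$ to $G$ adds $x$ to $h_\gamma$, and changes no other $h_\alpha$ with $|\alpha|\le|\gamma|$. Use induction on the degree.
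\end{proof}

From now on, $G$ is the series given by Lemma \ref{lem:attr}(3).

\subsection{Theta functions}
A datum is \emph{framed} if it has a distinguished index $0$ with $\Phi_0=\Psi_c$ for some $c$. Let $\theta:\Z^{I\setminus0}\to\R$ be linear and injective. For $\gamma\in\N^{I\setminus0}$, extend $\theta$ to $\theta_\gamma$ by $\theta_\gamma(e_0)=-\theta(\gamma)$. Then $\theta_\gamma$ is $(e_0+\gamma)$-generic. Define
\[
F_\theta=\{c\}\sum_\gamma h_{e_0+\gamma}(\theta_\gamma)\,y^{e_0+\gamma}.
\]
Each $h_{e_0+\gamma}$ is proportional to the linear coefficient $1/\{c\}$ of $\Phi_0$, so $F_\theta$ does not depend on $c$. By (J), it is the same for all $\theta$ which are positive on the $e_i$, $i\neq0$. We denote this common value by $F$.

\begin{definition}\label{def:theta}
Given a quantum seed and $g\in\Z^m$, take the framed datum with
\[
I=\{0,1,\dots,n\},\qquad\omega(e_i,e_j)=d_ib_{ij},\qquad\omega(e_i,e_0)=d_ig_i,\qquad\Phi_i=\Psi_{d_i}\qquad(1\le i,j\le n).
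\]
The \emph{quantum theta function} $\vartheta_{g,\theta}$ is the image of $F_\theta$ under $y^{e_0+\gamma}\mapsto X^{g+\widetilde B\gamma}$. The image $\vartheta_g$ of $F$ is its expansion in the given seed.
\end{definition}

\begin{remark}
This agrees with the definition by broken lines used in \cite{GHKK,DMa}. Indeed, by \eqref{eq:joint}, when $\theta$ crosses a wall, $\vartheta_{g,\theta}$ is conjugated by the wall function. The coefficient of $X^g$ is $1$, and for $\gamma\ne0$ the coefficient of $X^{g+\widetilde B\gamma}$ vanishes when $\theta$ is far out in the direction $(e_0+\gamma)^*$. Sums over broken lines have the same properties, and these determine the coefficients inductively.
\end{remark}

\section{The Lefschetz property and the unimodality}\label{sec:main}

Throughout, $L$ is $1$, $4$ or a prime. For a positive integer $c$, denote
\[
S(c,1)=\{c\},\qquad S(c,L)=\{c,2c,Lc\}\quad(L>1).
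\]
The rank, the frozen variables and the quantization are arbitrary.

\begin{theorem}\label{thm:theta}
Suppose that $c\mid d_i\mid Lc$ for all $i$. Then all coefficients of all quantum theta functions $\vartheta_{g,\theta}$ lie in $\K_{S(c,L)}$. The same holds for the Laurent coefficients of all quantum cluster monomials.
\end{theorem}

For $L=1$, this is the Lefschetz property of \cite{D} and \cite[Conjecture 1.4]{DMa}. Our concern is the case $L>1$. For cluster monomials, the hypothesis can be moved from the symmetrizers to the rows of the matrix $(d_ib_{ij})$.

\begin{theorem}\label{thm:mono}
Suppose that in some seed there are positive integers $c_1,\dots,c_n$ with
\[
c\mid c_i\mid Lc\qquad\text{and}\qquad d_i\mid c_i\mid d_ib_{ij}\qquad(1\le i,j\le n).
\]
Then the Laurent coefficients of all quantum cluster monomials lie in $\K_S$, where $S=S(c,L)\cup\{d_1,\dots,d_n\}$.
\end{theorem}

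For orbifolds we obtain an optimal statement.

\begin{theorem}\label{thm:orb}
Let $\mathcal A_v$ be a quantum cluster algebra from an orbifold, with connected exchange matrix. Punctures and orbifold points of both weights are allowed. Denote $d=\min d_i$, $M=\max d_i$ and $S=\{d,2d,4d\}\cap[d,M]$.
\begin{enumerate}
\item The Laurent coefficients of all quantum cluster monomials and quantum theta functions of $\mathcal A_v$ lie in $\K_S$. In particular, they are positive and $M$-unimodal.
\item For each such $S$, there is an orbifold for which the Laurent coefficients of the quantum cluster monomials generate $\K_S$ as an additive monoid.
\end{enumerate}
\end{theorem}

\begin{example}
Let $d=1$. The polynomial $v^3+v^{-3}$ is positive and even $4$-unimodal. It equals $[2]_1[2]_2-[2]_1$, so by Lemma \ref{lem:K}(3) it is never a Laurent coefficient in Theorem \ref{thm:orb}.
\end{example}

\begin{corollary}\label{cor:finite}
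Suppose that $B$ is connected and of finite mutation type. Let $M$ be the least common multiple of the $d_i$, doubled in the types $\widetilde G_2$, $G_2^{(*,+)}$ and $G_2^{(*,*)}$. Then the Laurent coefficients of all quantum cluster monomials are $M$-unimodal.
\end{corollary}

\begin{remark}\label{rem:limits}
Some hypothesis on the symmetrizers is necessary in Theorem \ref{thm:theta}: for the symmetrizers $(2,3)$, quantum theta functions can have negative coefficients \cite{CFM,LLRZ}. We do not prove the theorem for the remaining prime powers $L$. For these, the only missing step is the extension of Lemma \ref{lem:div}, which is closely related to \cite[Conjecture 7.4]{IO}. We also make no claim about cluster monomials outside the range of Theorem \ref{thm:mono}.
\end{remark}

\section{Division of Schur polynomials}\label{sec:div}

The quotient in the next lemma is known to be positive \cite[Proposition 3.10]{IO}. We need it to be a character again.

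\begin{lemma}\label{lem:div}
Let $m$ be $1$, $4$ or a prime. Let $\lambda$ be a partition of $a\geq1$, and denote $e=\gcd(a,m)$ and
\[
R=\frac{s_\lambda\big[[m]_1\big]}{[m/e]_e}.
\]
Then $R\in\K_{\{1\}}$ if $e=m$, $R\in\K_{\{2\}}$ if $e=1$, and $R\in\K_{\{2,4\}}$ if $(m,e)=(4,2)$.
\end{lemma}

\begin{proof}
Case I: $e=m$. This is Lemma \ref{lem:K}(1).

Case II: $e=1$. We argue as in \cite[Section 7.3]{IO}. The case $a=1$ is trivial. For $a>1$, by \cite{BEG}, the rational Cherednik algebra of $\mathfrak S_a$ with parameter $m/a$ has a finite-dimensional module with character
\[
\operatorname{tr}(\sigma t^{\mathbf h})=t^{-(a-1)(m-1)/2}\,\frac{\det(1-t^m\sigma)}{\det(1-t\sigma)}.
\]
The determinants are taken on the reflection representation, and $\mathbf h$ is the semisimple element of an $\mathfrak{sl}_2$-triple which commutes with $\mathfrak S_a$. If $t=v^2$ and $\sigma$ has cycle type $\mu$, this trace equals $\prod_i[m]_{\mu_i}/[m]_1$. By the Frobenius formula, the multiplicity space of $\lambda$ is an $\mathfrak{sl}_2$-module with character $R$ at $t=v^2$. Thus $R\in\K_{\{2\}}$.

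Case III: $m=4$ and $a\equiv2\pmod4$. We may assume that $W=S_\lambda(\C^4)\neq0$. The action of $SL_4$ on $W$ factors through $SO_6=SO(\bigwedge^2\C^4)$. The scalar $\sqrt{-1}\in SL_4$ maps to $-1\in SO_6$, and it acts on $W$ by $-1$. Put $z=v^2$. The element $\operatorname{diag}(v^3,v,v^{-1},v^{-3})$ maps into $SO_2\times SO_4$, with eigenvalues $z^{\pm1}$ in the first factor and $z^{\pm2},1,1$ in the second. At this element, the $SO_4$-module $U_{k_1,\pm k_2}$ of highest weight $(k_1,\pm k_2)$, $k_1\geq k_2\geq0$, has character
\[
[k_1+k_2+1]_2\,[k_1-k_2+1]_2 .
\]

Let $(h_0,h_1,\varepsilon h_2)$ be the highest weight of $W$, with $h_2\ge0$ and $\varepsilon=\pm1$. By Tsukamoto's branching rule \cite[Theorem 1.1]{Ts}, $U_{k_1,\pm k_2}$ occurs in $W$ exactly when $h_0\ge k_1\ge h_2$ and $h_1\ge k_2$. Its multiplicity space then has $SO_2$-character $z^{\pm\varepsilon l_2}[l_0+1]_2[l_1+1]_2$, where
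\[
l_0=h_0-\max(h_1,k_1),\quad l_1=\min(h_1,k_1)-\max(h_2,k_2),\quad l_2=\min(h_2,k_2).
\]
If $k_2=0$, then $l_2=0$. If $k_2>0$, we add the contributions of the two signs and use
\[
(z^{l_2}+z^{-l_2})[k_1+k_2+1]_2=[k_1+k_2+1+l_2]_2+[k_1+k_2+1-l_2]_2 .
\]
Both indices on the right are positive, as $l_2\le k_2$. Therefore $s_\lambda[[4]_1]$ is a sum of products
\[
[k_1+k_2+1\pm l_2]_2\,[k_1-k_2+1]_2\,[l_0+1]_2\,[l_1+1]_2 .
\]
The element $-1\in SO_6$ acts on the corresponding summand by $(-1)^{k_1+k_2+l_0+l_1+l_2}$, so this exponent is odd. Hence one of $k_1+k_2+1\pm l_2$, $l_0+1$ and $l_1+1$ is even. Since $[2n]_2=[2]_2[n]_4$, each product lies in $[2]_2\K_{\{2,4\}}$.
\end{proof}

\section{Admissibility of wall functions}\label{sec:adm}

\subsection{Reordering of two factors}
The following lemma refines the Schur positivity in \cite[Section 4]{T2}. It has two alphabets and records the hard Lefschetz theorem.

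\begin{lemma}\label{lem:two}
Let $r\ge1$ and $z^{(a,b)}z^{(a',b')}=t^{r(ab'-a'b)}z^{(a+a',b+b')}$. Let $X,Y$ be finite sums of commuting variables, and put $\tau=t^{-1}-t$. For signs $\varepsilon,\varepsilon'$, denote $A=E^{\varepsilon}(X/\tau;z^{(1,0)})$ and $A'=E^{\varepsilon'}(Y/\tau;z^{(0,1)})$. Then
\[
A'A=A\cdot\prod_{a,b\ge1}E^{\varepsilon_{ab}}\big(V_{ab}/\tau;z^{(a,b)}\big)\cdot A',\qquad V_{ab}=\sum_{\lambda\vdash a,\ \mu\vdash b}V_{\lambda\mu}(t)\,s_\lambda[X]\,s_\mu[Y].
\]
Here the product is ordered by decreasing $a/b$, the $\varepsilon_{ab}$ are signs, and each $V_{\lambda\mu}(t)$ is the character of an $SL_2(\C)$-module at $\operatorname{diag}(t,t^{-1})$.
\end{lemma}

\begin{proof}
Consider the quiver with $a$ sources, $b$ sinks, and $r$ arrows from each source to each sink. Its representations of dimension one at every vertex form the space $\C^{rab}$, with an action of $(\C^*)^{a+b}\rtimes(\mathfrak S_a\times\mathfrak S_b)$. Define the slope of a set of vertices to be its proportion of sources. Let $\mathcal H_{ab}$ and $\mathcal H^{ss}_{ab}$ be the rational torus-equivariant cohomology of $\C^{rab}$ and of its semistable locus.

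For a graded $\mathfrak S_a\times\mathfrak S_b$-module, first tensor with the sign character of $\mathfrak S_a$ if $\varepsilon=-$, and with that of $\mathfrak S_b$ if $\varepsilon'=-$. Let $\ch$ be the Frobenius characteristic of the result in $X,Y$, with $t$ recording the degree. As $\mathcal H_{ab}$ is a polynomial ring on $a+b$ permuted generators of degree two,
\[
A'A=\sum_{a,b\geq0}t^{a+b-rab}\ch\mathcal H_{ab}\;z^{(a,b)}.
\]

The Harder--Narasimhan strata of $\C^{rab}$ are indexed by ordered partitions of the vertex set into blocks of decreasing slope. For blocks of sizes $(a_j,b_j)$, the stratum is a vector bundle over the product of their semistable loci, and has codimension $r\sum_{i<j}a_ib_j$. The stratification is equivariantly perfect \cite{K}. In particular, $\mathcal H^{ss}_{ab}$ lies in even degrees. The group $\mathfrak S_a\times\mathfrak S_b$ permutes the strata with given block sizes, compatibly with the Thom isomorphisms. Therefore
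\begin{equation}\label{eq:HN}
A'A=\prod_{\ell}\Big(\sum_{(a,b)\in\ell}t^{a+b-rab}\ch\mathcal H^{ss}_{ab}\;z^{(a,b)}\Big),
\end{equation}
where the rays $\ell$ are ordered by decreasing slope. The first and last factors are $A$ and $A'$.

Let $\mathcal M_{ab}$ be the coarse semistable moduli space. Put $\mathcal B_{ab}=IH^*(\mathcal M_{ab})$ if stable points exist, and $\mathcal B_{ab}=0$ otherwise. In the first case, $\mathcal M_{ab}$ is projective of dimension $rab-a-b+1$. Define
\[
V_{ab}=t^{a+b-rab-1}\ch\mathcal B_{ab}.
\]
The hard Lefschetz theorem \cite{BBD}, for an $\mathfrak S_a\times\mathfrak S_b$-invariant ample class, shows that $V_{ab}$ has the required form.

The antisymmetrized Euler form vanishes on dimension vectors of equal slope. So \cite[Theorems A and C]{DMe} apply, with zero potential. They say that the Hall product identifies the semistable cohomology of a fixed slope with the free supercommutative algebra on the spaces $IH^*(\mathcal M)\otimes H^*(B\C^*)$, taken over the dimension vectors with stable points. The exchange sign is the Koszul sign, twisted by the Euler form. In our dimension vector, this gives an isomorphism
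\[
\bigoplus\ \bigotimes_j\big(\mathcal B_{a_jb_j}\otimes H^*(B\C^*)\big)\ \cong\ \mathcal H^{ss}_{ab},
\]
where the sum is over the unordered partitions of the vertex set into blocks of the given slope. It preserves degrees after each space of size $(a,b)$ is shifted by $a+b-rab$.

This map is built from perverse truncation, the class of the determinant line bundle, and the Hall correspondence. All three commute with relabeling the vertices, so the map is $\mathfrak S_a\times\mathfrak S_b$-equivariant, as in \cite[Lemma 4.1]{T2}. The stabilizer of a partition only permutes blocks of equal size. Since all unshifted degrees are even, the sign for exchanging two blocks of size $(a,b)$ depends only on $(a,b)$. Let $\varepsilon_{ab}$ be this sign, including the twists by sign characters. Taking Frobenius characteristics, the factor of $\ell$ in \eqref{eq:HN} equals $\prod_{(a,b)\in\ell\setminus0}E^{\varepsilon_{ab}}(V_{ab}/\tau;z^{(a,b)})$.
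\end{proof}

\subsection{Admissible factors}
Fix a finite set $S\supseteq S(c,L)$. In this subsection, we assume that the datum satisfies
\begin{equation}\label{eq:hyp}
\Phi_i=E^-(P_i/\{c_i\};z),\qquad P_i\in\K_S,\qquad c\mid c_i\mid Lc,\qquad c_i\mid\omega(e_i,e_j)\qquad(i,j\in I).
\end{equation}

\begin{definition}
An \emph{admissible factor} of charge $\gamma$ is a series $E^\pm(P/\{s\};y^\gamma)$ such that $P\in\K_S$, $c\mid s\mid Lc$, and $s\mid c_i\gamma_i$ for all $i$.
\end{definition}

In this situation $s$ divides $\omega(\gamma,\delta)$ for every $\delta\in\Z^I$.

\begin{lemma}\label{lem:swap}
Let $A,A'$ be admissible factors of charges $\alpha,\beta$ with $\omega(\alpha,\beta)>0$. Then $A'A=ACA'$, where $C$ is a convergent product of admissible factors of charges $a\alpha+b\beta$ with $a,b\geq1$.
\end{lemma}

\begin{proof}
Write $A=E^\pm(P/\{s\};y^\alpha)$ and $A'=E^\pm(P'/\{s'\};y^\beta)$. One of $s,s'$ divides the other. The two cases are symmetric, so assume $s'=ms$. Then $\omega(\alpha,\beta)=rs'$ for an integer $r\geq1$. Apply Lemma \ref{lem:two} with
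\[
t=v^{s'},\qquad X=[m]_sP,\qquad Y=P',\qquad z^{(a,b)}=y^{a\alpha+b\beta}.
\]
We have $V_{\lambda\mu}(v^{s'})\in\K_S$ and $s_\mu[P']\in\K_S$. Moreover,
\[
s_\lambda\big[[m]_sP\big]=\sum_{\kappa,\nu\vdash a}g_{\lambda\kappa\nu}\,s_\kappa\big[[m]_s\big]\,s_\nu[P],
\]
where the Kronecker coefficients $g_{\lambda\kappa\nu}$ are non-negative.

Let $e=\gcd(a,m)$. We have $s\in S$. If $m>1$ then $2s\in S$, and if $m=4$ then $4s\in S$. So Lemma \ref{lem:div}, with $v^s$ in place of $v$, gives $V_{ab}=[m/e]_{es}P''$ with $P''\in\K_S$. Hence $V_{ab}/\{s'\}=P''/\{es\}$. Finally, $es=\gcd(as,s')$ divides $c_i(a\alpha_i+b\beta_i)$ for all $i$.
\end{proof}

\begin{proposition}\label{prop:adm}
Assume \eqref{eq:hyp}. Up to any fixed degree, every wall function is a product of admissible factors with charges on its ray. If the datum is framed with $c_0=c$ and $P_0=1$, then all coefficients of $F_\theta$ lie in $\K_S$.
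\end{proposition}

\begin{proof}
We prove the first assertion up to degree $n$, by induction on $n$. The case $n=0$ is trivial. We now discard all terms of degree greater than $n$.

Let $\theta$ be $\gamma$-generic. For $u\gg0$, the wall function at $\theta+u\gamma^*$ is $1$ or some $\Phi_i(y^{e_i})$. As $u$ decreases to $0$, it changes at finitely many joints, each time from $W^{\rm in}_\ell$ to $W^{\rm out}_\ell$. It suffices to show that $(W_\ell^{\rm in})^{-1}W_\ell^{\rm out}$ is a product of admissible factors on $\ell$.

By induction, for every ray $\ell$ at the joint we have $W^{\rm in}_\ell=A_\ell Z_\ell$, where $A_\ell$ is a finite product of admissible factors on $\ell$, and $Z_\ell-1$ is homogeneous of degree $n$. The $Z_\ell$ are central. We reorder the decreasing product of the $A_\ell$ as follows.

Only finitely many rays contain a charge of degree at most $n$. Let $\ell_1$ be the least of them. By Lemma \ref{lem:swap}, move the factors on $\ell_1$ to the left, one after another. Each exchange keeps the two exchanged factors and creates admissible factors on rays strictly between theirs, so none on $\ell_1$. This step therefore terminates. Repeat it for the next ray, and so on. We obtain
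\[
\prod_{\ell\text{ decreasing}}A_\ell=\prod_{\ell\text{ increasing}}A_\ell C_\ell,
\]
where $C_\ell$ is a product of admissible factors on $\ell$. By the uniqueness in \eqref{eq:joint}, $W_\ell^{\rm out}=W^{\rm in}_\ell C_\ell$. This proves the first assertion.

For the second, note that $e_0+\gamma$ is primitive. So $h_{e_0+\gamma}$ is the sum of the series $P/\{s\}$ over the admissible factors of this charge. For each of them $s\mid c_0=c$, that is, $s=c$. Thus $\{c\}h_{e_0+\gamma}\in\K_S$.
\end{proof}

\section{Mutation and unfolding}\label{sec:mut}

\subsection{Mutation}
The results of this subsection are analogues of those in \cite{GHKK,DMa}. We give proofs, since the symmetrizers here are arbitrary.

\begin{lemma}\label{lem:initial}
If a framed datum has $\omega(e_i,e_0)\ge0$ for all $i$, then $F=y^{e_0}$.
\end{lemma}

\begin{proof}
We show by induction on $|\gamma|$ that $h_{e_0+\gamma}(\theta)=0$ whenever $\theta(e_0)<0$. This condition forces $\gamma\neq0$, so $h^\infty_{e_0+\gamma}=0$. Since $\omega(e_0,\gamma)\le0$, the condition persists along $\theta+u(e_0+\gamma)^*$. By (J) and induction, there are no jumps on this half-line, and the claim follows. If $\theta$ is positive and $\gamma\ne0$, then $\theta_\gamma(e_0)<0$, which gives the lemma.
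\end{proof}

Take a framed datum and $k\ne0$ such that $\Phi_k=\Psi_s$ and $s\mid\omega(e_k,e_i)$ for all $i$. Define the \emph{mutated basis} by
\[
e'_k=-e_k,\qquad e_i'=e_i+[\omega(e_k,e_i)/s]_+\,e_k\quad(i\ne k).
\]
Let $G'$, $h'$ and $F'$ be attached to this basis, with the same lattice, form and series $\Phi_i$.

\begin{proposition}\label{prop:mut}
The series $F$ and $F'$ have finitely many terms in each coset of $\Z e_k$, and $F=\Ad\Psi_s(y^{e_k})(F')$.
\end{proposition}

\begin{proof}
Denote $y=y^{e_k}$ and $\Psi=\Psi_s$. The map $\sigma(\gamma)=\gamma-(\omega(e_k,\gamma)/s)e_k$ preserves $\omega$. By \eqref{eq:Ad}, the operators
\begin{equation}\label{eq:ops}
\Ad\Psi(y)\qquad\text{and}\qquad\sigma\cdot\Ad\Psi(y^{-1})^{-1}
\end{equation}
multiply each $y^\gamma$ by the same rational function of $y$. Let $h''$ be attached to the basis $\sigma e_i'$, so that $h''_{\sigma\gamma}(\theta)=h'_\gamma(\theta\sigma)$. We claim that for $\gamma\notin\Z e_k$,
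\begin{equation}\label{eq:claim}
h_\gamma(\theta)=h'_\gamma(\theta)\ \text{ if }\theta(e_k)<0,\qquad h_\gamma(\theta)=h''_\gamma(\theta)\ \text{ if }\theta(e_k)>0 .
\end{equation}

We may assume that the coordinates of $\gamma$ other than the $k$-th are non-negative, and we use induction on their sum. We treat the whole coset $\Gamma=\gamma+\Z e_k$ at once. The number $N=\omega(e_k,\gamma)$ is constant on $\Gamma$. At a joint with $\theta(e_k)\neq0$, all charges in (J) are covered by the induction hypothesis. So in each equality of \eqref{eq:claim}, the difference of the two sides is constant on the half-space concerned.

Suppose $N\le0$. Then the half-lines in the direction $\gamma^*$ stay in $\theta(e_k)<0$. If $\Gamma$ contains a multiple of $e_i$, then $e_i'=e_i$, so the attracting values of $h$ and $h'$ agree on $\Gamma$. This gives the first equality. If $N\ge0$, the same argument with $\sigma e_i'=e_i$ gives the second.

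To obtain the remaining equality, choose a joint $\theta_0$ whose kernel contains $e_k$ and $\gamma$. Let $Z_\pm$ be the ordered product of the wall functions on the rays other than that of $e_k$, taken near $\theta_0$ on the side $\pm\theta(e_k)>0$. Define $Z'_\pm$ likewise for $G'$. Then
\[
G^0_{\theta_0}=\Psi(y)Z_-=Z_+\Psi(y),\qquad G'^{\,0}_{\theta_0}=\Psi(y^{-1})Z_+'=Z'_-\Psi(y^{-1}).
\]
So the two operators \eqref{eq:ops} send $Z_-$ to $Z_+$ and $Z_-'$ to $\sigma Z'_+$, respectively.

If $N\le0$, the $\Gamma$-parts of $Z_-$ and $Z'_-$ agree. Their exponents of $y$ are bounded below and above, so these parts are finite. Both operators multiply them by the same polynomial. Hence the $\Gamma$-parts of $Z_+$ and $\sigma Z_+'$ agree. After subtracting the products of smaller charges, we get the second equality near $\theta_0$, and thus everywhere. If $N\ge0$, use the inverse operators in the same way. This proves \eqref{eq:claim}.

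Finally, let $\Gamma$ have $0$-th coordinate $1$, and choose $\theta_0$ positive on all $e_i$ with $i\ne0,k$. Up to the common factor $\{c\}$, the $\Gamma$-parts of $Z_+$ and $Z_-'$ are those of $F$ and $F'$. The result follows.
\end{proof}

\begin{corollary}\label{cor:mono}
In every seed, each quantum cluster monomial equals $\vartheta_g$ for some $g$.
\end{corollary}

\begin{proof}
In its own seed, this is Lemma \ref{lem:initial}. Suppose that it equals $\vartheta_{g'}$ in the mutation at $k$ of a given seed. There is a unique $g$ with $g+[g_k]_+\widetilde Be_k=Tg'$. By \eqref{eq:mut}, the mutated basis of the datum of $g$ gives the datum of $g'$. Proposition \ref{prop:mut} and the first formula of \eqref{eq:mut} show that the monomial equals $\vartheta_g$.
\end{proof}

\subsection{Unfolding}\label{sec:unfold}
Suppose that $d_i\mid c_i\mid d_ib_{ij}$ for $1\le i,j\le n$. This condition is preserved by mutation. Fix $g$, and let $\omega$ be the form in Definition \ref{def:theta}. Denote $\omega_{ij}=\omega(e_i,e_j)$, $a_i=d_ig_i$ and $m_i=c_i/d_i$. Let $l_i\in\{0,\dots,m_i-1\}$ be the residue of $g_i$ modulo $m_i$.

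The \emph{unfolded datum} has the indices $0$ and $(i,r)$ for $1\le r\le m_i$, with
\[
\widehat\Phi_{(i,r)}=\Psi_{c_i},\qquad\widehat\omega(e_{i,r},e_{j,r'})=\omega_{ij},\qquad\widehat\omega(e_{i,r},e_0)=a_{i,r}.
\]
Here the copies of $i$ form two \emph{groups}: $l_i$ copies have $a_{i,r}=a_i+(m_i-l_i)d_i$, and the other $m_i-l_i$ copies have $a_{i,r}=a_i-l_id_i$. Equivalently, the $a_{i,r}$ are multiples of $c_i$ which differ by at most $c_i$ and have mean $a_i$. Let $\widehat F$ be the series of this framed datum.

Let $\pi$ be the linear map with $\pi e_0=e_0$ and $\pi e_{i,r}=e_i$. Call an integral linear form $\rho$ on the unfolded lattice \emph{balanced} if $\rho(e_0)=0$ and
\[
\sum_{r\in J}v^{\rho(e_{i,r})}=\big[\,|J|\,\big]_{d_i}\qquad\text{for each group $J$ of copies of each $i$.}
\]
Define the linear map $\operatorname{sp}_\rho(y^\delta)=v^{\rho(\delta)}y^{\pi\delta}$.

\begin{proposition}\label{prop:unfold}
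If $g$ is attached to a quantum cluster monomial by Corollary \ref{cor:mono}, then $F=\operatorname{sp}_\rho(\widehat F)$ for every balanced $\rho$.
\end{proposition}

\begin{proof}
In the seed of the monomial, all $a_{i,r}\ge0$, and both sides equal $y^{e_0}$ by Lemma \ref{lem:initial}. We show that the statement passes from the mutation at $j$ to the given seed.

Mutate the unfolded basis at all copies of $j$. These copies pair to zero with each other. No two of the $a_{j,r}$ have opposite signs, so
\[
\sum_r a_{j,r}/c_j=g_j,\qquad\sum_r[a_{j,r}]_+/c_j=[g_j]_+ .
\]
It follows that $\pi$ maps the new unfolded basis to the mutated basis. For $i\ne j$, the numbers $a_i$ and $a_{i,r}$ all change by the same amount $[g_j]_+\omega_{ij}+g_j[\omega_{ji}]_+$, which is a multiple of $c_i$. For $i=j$, they change sign. So the new unfolded basis gives the unfolding of the mutated datum, with the same groups. As $\rho$ sums to zero on each group, its values on the new basis are unchanged, except for a change of sign on the copies of $j$. Thus $\rho$ is still balanced.

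By Proposition \ref{prop:mut}, it remains to show that $\operatorname{sp}_\rho$ intertwines $\Ad\prod_r\Psi_{c_j}(y^{e_{j,r}})$ and $\Ad\Psi_{d_j}(y^{e_j})$ on each $y^\delta$ with $\delta_0=1$. Denote $N_r=\widehat\omega(e_{j,r},\delta)$ and $N=\omega(e_j,\pi\delta)$. Then $N_r-N=a_{j,r}-a_j$. Dropping the index $j$ from $c_j,d_j,l_j,m_j$, we get
\[
\sum_rv^{\rho(e_{j,r})\pm N_r}=v^{\pm N}\big(v^{\pm(m-l)d}[l]_d+v^{\mp ld}[m-l]_d\big)=v^{\pm N}[m]_d .
\]
Since $[m]_d/\{c\}=1/\{d\}$, this gives
\[
\prod_r\Psi_c\big(v^{\rho(e_{j,r})\pm N_r}z\big)=\Psi_d(v^{\pm N}z).
\]
The intertwining now follows from \eqref{eq:Ad}.
\end{proof}

\begin{lemma}\label{lem:fold}
Let $p:\widehat I\to\overline I$ be a surjection between the index sets of two framed data, with $p^{-1}(0)=\{0\}$ and $\widehat\omega=p^*\overline\omega$. Let $\rho$ be an integral linear form with $\rho(e_0)=0$, and suppose that
\[
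\overline\Phi_i(z)=\prod_{p(j)=i}\widehat\Phi_j(v^{\rho(e_j)}z).
\]
Then $\varphi:y^\delta\mapsto v^{\rho(\delta)}y^{p\delta}$ sends $\widehat F$ to $\overline F$.
\end{lemma}

\begin{proof}
The map $\varphi$ is an algebra homomorphism, so $\varphi(\widehat G)^0_\theta=\varphi(\widehat G^0_{\theta p})$. Let $\theta$ be $\gamma$-generic. Then $\widehat\omega$ vanishes on the kernel of $\theta p$. By \eqref{eq:local}, the coefficient of $y^\delta$ in $\log\widehat G^0_{\theta p}$ equals $\widehat h_\delta(\theta')$ for any nearby $\delta$-generic $\theta'$. If $p\delta=\gamma$ and $\theta$ is attracting, then so is $\theta'$. Hence $\varphi(\widehat G)=\overline G$ by Lemma \ref{lem:attr}(3). If $\theta$ is positive on all $e_i$ with $i\neq0$, then so is $\theta'$. Hence $\varphi(\widehat F)=\overline F$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
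The datum of Definition \ref{def:theta} satisfies \eqref{eq:hyp} with $P_i=1$, $c_i=d_i$ and $c_0=c$. Apply Proposition \ref{prop:adm} and Corollary \ref{cor:mono}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Take the unfolded datum of a cluster monomial, with $\widehat\Phi_0=\Psi_c$, and a balanced $\rho$. Let $p$ contract each non-empty group to a single index. The form $\widehat\omega$ descends along $p$. In Lemma \ref{lem:fold}, a group $J$ of copies of $i$ receives the series $E^-([\,|J|\,]_{d_i}/\{c_i\};z)$. So the contracted datum satisfies \eqref{eq:hyp} for $S=S(c,L)\cup\{d_1,\dots,d_n\}$. By Proposition \ref{prop:adm}, the coefficients of $\overline F$ lie in $\K_S$. By Proposition \ref{prop:unfold} and Lemma \ref{lem:fold}, each coefficient of $F$ is a finite sum of coefficients of $\overline F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orb}]
(1) By Subsection \ref{sec:orb}, Theorem \ref{thm:theta} applies with $c=d$ and $L=M/d\in\{1,2,4\}$, and then $S(c,L)=S$. Unimodality follows from Lemma \ref{lem:K}(2).

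(2) Take a disk with sufficiently many boundary marked points and $|S|-1$ orbifold points, of different weights if there are two. Use principal coefficients and a quantization whose set of symmetrizers is $S$. Choose a triangulation containing arcs $i_s$ of symmetrizer $s$, for $s\in S$, no two of which lie in a common triangle. The mutations at these arcs commute.

Given $n_s\ge1$, consider the cluster monomial $X'^{\sum n_se_{i_s}}$ in the seed obtained by these mutations. By \eqref{eq:Ad} and \eqref{eq:mut}, for some $g$ it equals
\[
X^g\circ\prod_{s\in S}\frac{\Psi_s(v^{-sn_s}y_s)}{\Psi_s(v^{sn_s}y_s)}=X^g\circ\prod_{s\in S}\big(1+[n_s]_s\,y_s+\cdots\big),\qquad y_s=X^{\widetilde Be_{i_s}}.
\]
Thus $\prod_s[n_s]_s$ is a Laurent coefficient. These products generate $\K_S$ additively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Rank one is covered by Theorem \ref{thm:theta} with $L=1$. In rank two, $M=\operatorname{lcm}(d_1,d_2)$ divides $d_1b_{12}=-d_2b_{21}$. So Theorem \ref{thm:mono} applies with $c=c_1=c_2=M$ and $L=1$, and gives $S=\{d_1,d_2,M\}$. In higher rank, by Subsection \ref{sec:orb}, Theorem \ref{thm:theta} applies with $c=d=\min d_i$ and $L=\max d_i/d\in\{1,2,3,4\}$. It gives $S=\{d,2d,3d\}$ in the three types with $L=3$, and a chain with largest element $\max d_i$ otherwise.

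In every case $S$ is a union of at most two chains, and $M$ is a common multiple of $S$. Lemma \ref{lem:K}(2) completes the proof.
\end{proof}

\end{document}
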